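\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\crit}{\chi_{\rm cr}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Fcr}{\mathcal{F}_{\rm cr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Sharp minimum degree conditions for mixed tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study minimum degree thresholds for bounded degree graphs with components of sublinear order. For near-perfect tilings whose colour classes all have linear size in every optimal colouring, we determine the threshold up to an additive constant that does not depend on the order of the components. This proves a conjecture of Koml\'os for components of equal chromatic number, which Hurley, Joos and Lang had confirmed asymptotically. For perfect tilings with tiles of order $w$, we reduce the error in their extension of the K\"uhn--Osthus theorem from $o(n)$ to $O(w^2)$ and remove the logarithmic loss in the admissible order of the tiles. Constructions show that these error terms are best possible.
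\end{abstract}

\maketitle

\section{Introduction}

Which minimum degree forces a large host graph $G$ to contain a given guest graph $H$? If $H$ has at most $n$ vertices, we write $\delta(n,H)$ for the least integer such that every $n$-vertex graph of minimum degree at least $\delta(n,H)$ contains $H$. The answer is best understood when $H$ is an \emph{$F$-tiling}, that is, a disjoint union of copies of a fixed graph $F$. Hajnal and Szemer\'edi~\cite{HS} settled the case of cliques. Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS01} showed that $\delta(n,H)\le(1-1/\chi(F))n+O(1)$ for every $F$.

A finer parameter is often relevant. Throughout, $k\ge2$, and a \emph{colouring} is a proper colouring with colours $1,\dots,k$ in which classes may be empty. For a $k$-colourable graph $H$, let $\sigma(H)$ be the least size of a colour class over all colourings. If $\chi(H)=k$, the \emph{critical chromatic number} of $H$ is
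\[
\crit(H)=\frac{(k-1)v(H)}{v(H)-\sigma(H)}.
\]
Koml\'os~\cite{Kom} proved that minimum degree $(1-1/\crit(F))n$ yields an $F$-tiling on $n-o(n)$ vertices. Shokoufandeh and Zhao~\cite{SZ} reduced the number of uncovered vertices to a constant, and an Ore-type version of this was recently given by Gao, Guo, Wang and Zhang~\cite{GGWZ}. K\"uhn and Osthus~\cite{KO} determined the threshold for \emph{perfect} $F$-tilings, those on $n$ vertices, up to an additive constant. It is governed by $\crit(F)$ if $F$ lies in the following class $\Fcr$, and by $\chi(F)$ otherwise. Let $h$ be the greatest common divisor of all differences between class sizes in proper $\chi(F)$-colourings of $F$. Then $F\in\Fcr$ if $\chi(F)\ge3$ and $h=1$, or if $\chi(F)=2$, $h\in\{1,2\}$ and the orders of the components of $F$ have greatest common divisor $1$.

This paper is about \emph{mixed tilings}, whose tiles may differ from each other and may grow with $n$. Let $\cB(k,w,\Delta)$ be the class of $k$-colourable graphs with maximum degree at most $\Delta$ and components of order at most $w$. After work of Ishigami~\cite{Ish} on almost spanning graphs, Hurley, Joos and Lang~\cite{HJL} developed a general framework for embedding such graphs. For minimum degree conditions, it gives $\delta(n,H)\le(1-1/\crit(H))n+o(n)$ in two situations:
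\begin{itemize}
\item $w=o(n)$ and $v(H)\le n-Cw$, where $C=C(k,\Delta)$ \cite[Theorem 1.2]{HJL};
\item $H$ is a perfect tiling by members of $\Fcr$ of order at most $\sqrt n/\log n$ \cite[Theorem 1.1]{HJL}.
\end{itemize}
They raise the question of sharper error terms, and they suggest that $C$ could be $O(k)$. We find the optimal error term in both situations and the correct order of $C$ for each $k$.

Our first result concerns near-perfect tilings.

\begin{theorem}\label{thm:near}
For all $k\ge2$, $\Delta\ge1$ and $\gamma>0$, there is $\xi>0$ such that the following holds for large $n$ and $w\le\xi n$. Let $H\in\cB(k,w,\Delta)$ satisfy $v(H)\le n-400k^2\Delta w$ and $\sigma(H)\ge\gamma n$. Put $b=\lfloor (n-\sigma(H))/(k-1)\rfloor$. Then
\[
n-b\ \le\ \delta(n,H)\ \le\ n-b+\Big\lfloor\frac{\Delta}{k-1}\Big\rfloor-1 .
\]
\end{theorem}

The error does not depend on $w$, and it vanishes when $\Delta<2(k-1)$. Both bounds are attained for every $k$ and $\Delta\ge k-1$. The factor $400k^2\Delta$ cannot be replaced by anything below $\Delta/(16k^2)-1$, even if an error of $o(n)$ in the degree is allowed. Hence $C=\Theta(\Delta)$ for fixed $k$, and the suggestion $C=O(k)$ is false. Some lower bound on $\sigma(H)$ is also needed. These examples are in Appendix~\ref{sec:constr}.

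Koml\'os~\cite{Kom} proposed a bound for tilings with different components. In the form given in~\cite{HJL}, it asks for a function $f$ such that every graph $H$ on $n-f(w)$ vertices with components $F_1,\dots,F_s$ of order at most $w$ satisfies
\begin{equation}\label{eq:kom}
\delta(n,H)\le\sum_{i=1}^s v(F_i)\Big(1-\frac1{\crit(F_i)}\Big)+f(w).
\end{equation}
Hurley, Joos and Lang observed that this can fail when the components have different chromatic numbers. For components of equal chromatic number, they proved it up to an error of $o(n)$. We remove this error.

\begin{corollary}[Koml\'os' conjecture]\label{cor:kom}
There is a function $f$ such that \eqref{eq:kom} holds whenever $F_1,\dots,F_s$ have the same chromatic number $k\ge2$. If $n$ is large in terms of $w$, one can replace $f(w)$ by $400k^2\Delta(H)w$, and then even $\delta(n,H)\le(1-1/\crit(H))n$.
\end{corollary}

Our second result concerns perfect tilings. Call a $k$-colourable graph \emph{$N$-coprime} if, for every prime $p$,
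\begin{itemize}
\item at least $N$ components have a colouring in which two class sizes differ modulo $p$, and
\item in the case $k=2$, at least $N$ components have order not divisible by $p$.
\end{itemize}

\begin{theorem}\label{thm:perfect}
Let $k\ge2$, $\Delta\ge1$, $0<\gamma\le1/(2k)$ and $C=10^3k/\gamma$. There is $\xi>0$ such that the following holds for large $n$ and $w\le\xi\sqrt n$. If $H\in\cB(k,w,\Delta)$ has $n$ vertices and is $Cw$-coprime, then
\[
\delta(n,H)\le n-\frac{n-\max\{\sigma(H),\gamma n\}}{k-1}+Cw^2 .
\]
\end{theorem}

\begin{corollary}\label{cor:KO}
For every $\chi>1$ there is $C$, and for every $\Delta$ there is $\xi>0$, such that the following holds for large $n$ and $w\le\xi\sqrt n$. Let $H$ be an $n$-vertex disjoint union of members of $\Fcr$, each of order at most $w$. If $\Delta(H)\le\Delta$ and $\crit(H)\le\chi$, then $\delta(n,H)\le(1-1/\chi)n+Cw^2$.
\end{corollary}

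For bounded $w$, this gives the constant error of K\"uhn and Osthus for mixed tilings. For $w=o(\sqrt n)$, it gives \cite[Theorem 1.1]{HJL} without the logarithm. The order $w^2$ is optimal throughout the range, already when all tiles are isomorphic (Appendix~\ref{sec:frob}).

\subsection{Guest graph properties}

As in~\cite{HJL}, divisibility obstacles are overcome by small parts of $H$ that can be rearranged. A \emph{subtiling} of $H$ is a union of components. The following notion takes the place of both the proper and the topological flexi-chromatic graphs of~\cite{HJL}.

\begin{definition}[Switch]
A bipartite graph is an \emph{$s$-switch} if there are integers $z_1,\dots,z_4$ such that it is a spanning subgraph of the disjoint union $K_{z_1+i,z_2}\cup K_{z_3-i,z_4}$ for every integer $i$ with $|i|\le s$. A coloured graph is an $s$-switch if the bipartite graph induced by its colours $k-1$ and $k$ is one.
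\end{definition}

For instance, every bipartite graph with $2s$ isolated vertices is an $s$-switch.

\subsection{Main result}

If $\delta(n,H)\le n-b$, then $H$ lies in every complete $k$-partite graph on $n$ vertices with parts of size at most $b$. Our main result is a converse for graphs with a few switches. It is an exact counterpart, for minimum degree conditions, of the tiling framework theorem \cite[Theorem 1.7]{HJL}, which needs a linear amount of spare room in the host graph.

\begin{theorem}\label{thm:main}
For all $k\ge2$, $\Delta\ge1$ and $\gamma>0$, there is $\xi>0$ such that the following holds for large $n$, for $w\le\xi n$ and for integers $1\le d\le\Delta$ and $n/k\le b\le(1-\gamma)n/(k-1)$. Let $H\in\cB(k,w,\Delta)$ have $n$ vertices. Suppose that for all integers $b\ge n_1\ge\dots\ge n_k$ with sum $n$, the graph $H$ has a colouring with class sizes $n_1,\dots,n_k$ such that
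\begin{enumerate}[\upshape(F1)]
\item there are $\lceil2/\gamma\rceil$ disjoint subtilings, of total order at most $\xi n$, that are $4w$-switches;
\item whenever $i\ne j$ and $n_j\le n_k+1$, at least $\gamma n/(4k^2)$ vertices of colour $j$ have at most $d$ neighbours of colour $i$.
\end{enumerate}
Then $\delta(n,H)\le n-b+d-1$.
\end{theorem}

Since $n_k\ge n-(k-1)b\ge\gamma n$, condition (F2) is automatic when $d\ge\Delta(H)$.

\subsection{Organisation of the paper}

Section~\ref{sec:apps} derives the applications from Theorem~\ref{thm:main} and two colouring lemmas. Sections~\ref{sec:outline} and~\ref{sec:notation} contain a sketch of the proof and our conventions. Host graphs are treated in Section~\ref{sec:host}, and the colouring lemmas are proved in Section~\ref{sec:guest}. Section~\ref{sec:tools} collects embedding tools, Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sec:conc} lists what remains open.

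\section{From the main result to the applications}\label{sec:apps}

For a $k$-colourable graph $H$, put
\[
\beta(H)=\frac{v(H)-\sigma(H)}{k-1}\qquad\text{and}\qquad g(H)=\beta(H)-\sigma(H)\ge0 .
\]
The parameters $\sigma,\beta,g$ are additive over components, and $k\beta(H)=v(H)+g(H)$. A component $F$ of $H\in\cB(k,w,\Delta)$ is \emph{lean} if $\sigma(F)\le v(F)/(2\Delta+2)$. In particular, isolated vertices are lean.

\begin{lemma}\label{lem:colnear}
Let $t\ge3$, and let $H\in\cB(k,w,\Delta)$ have $n$ vertices. Suppose that $H$ has a set $Z$ of $24kw$ isolated vertices, and that $H-Z$ has a subtiling $W$ of order at least $22k^2tw$ with only lean components. Let $\beta(H)\ge n_1\ge\dots\ge n_k$ be integers with sum $n$. Then $H$ has a colouring with these class sizes such that
\begin{enumerate}[\upshape(i)]
\item $t$ disjoint subtilings of $W$ are $4w$-switches;
\item whenever $i\ne j$ and $n_j\le n_k+1$, at least $\sigma(H)/(2k^2)-6kw$ vertices of colour $j$ have at most $\lfloor\Delta/(k-1)\rfloor$ neighbours of colour $i$.
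\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:colperfect}
Let $t\ge1$, and let $H\in\cB(k,w,\Delta)$ be a $360k(t+k)w$-coprime graph on $n$ vertices. Then there is
\[
b_0\ge\max\{n/k+1,\ \beta(H)-180(t+k)w^2\}
\]
with the following property. For all integers $n_1,\dots,n_k\le b_0$ with sum $n$, the graph $H$ has a colouring with these class sizes in which $t$ disjoint subtilings, each of order at most $180w^2$, are $4w$-switches.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
Add isolated vertices to $H$ until it has $n$ vertices, and write $\sigma=\sigma(H)$. Take the complete $k$-partite graph with one part of size $\sigma-1$ and the other parts as equal as possible. It does not contain $H$, and its largest part has size $b+1$. This gives the lower bound.

For the upper bound, note that $b=\lfloor\beta(H)\rfloor\ge n/k$, since the added vertices ensure $g(H)\ge k$. Also $\Delta\ge k-1$, since $\sigma>0$. Let $Z$ consist of $24kw$ of the added vertices.

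If $\sigma\ge n/(4\Delta+4)$, put $\gamma_0=1/(4\Delta+4)$ and $t=8\Delta+8$. Let $W$ consist of $22k^2tw\le352k^2\Delta w$ further added vertices. Otherwise put $\gamma_0=\gamma$ and $t=\lceil2/\gamma\rceil$. The components that are not lean then cover at most $(2\Delta+2)\sigma<n/2$ vertices. So we can form $W\subseteq H-Z$ from lean components with $22k^2tw\le v(W)\le23k^2tw$.

In both cases $\sigma\ge\gamma_0n$. Lemma~\ref{lem:colnear} therefore verifies the hypothesis of Theorem~\ref{thm:main} with $\gamma_0$ in place of $\gamma$ and $d=\lfloor\Delta/(k-1)\rfloor$.
\end{proof}

Suppose instead that $\sigma(H)<\gamma n$, where $\gamma\le\min\{1/(2k),1/(4\Delta+4)\}$. The second case of this proof, with $b=\lfloor(1-\gamma)n/(k-1)\rfloor$ and $d=\Delta$, then gives $\delta(n,H)\le n-b+\Delta-1$. Thus all of \cite[Theorem 1.2]{HJL} holds with $C=400k^2\Delta$.

\begin{proof}[Proof of Corollary~\ref{cor:kom}]
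Write $v=v(H)$, $\Delta=\Delta(H)$ and $\sigma=\sigma(H)$. Then $k,\Delta+1\le w$ and $\sigma\ge v/w$. Suppose that $f:=n-v\ge400k^2\Delta w$, that $v\ge n/(2w)$, and that $n\ge n_0(w)$ is large. Theorem~\ref{thm:near} applies with $\gamma=1/(2w^2)$, and
\[
\frac{n-\sigma}{k-1}=\frac n{\crit(H)}+\frac{f\sigma}{(k-1)v}\ge\frac n{\crit(H)}+\frac\Delta{k-1}.
\]
Hence $\delta(n,H)\le(1-1/\crit(H))n$. This implies \eqref{eq:kom}, because the sum there equals $v-\beta(H)=(1-1/\crit(H))v$.

To cover all $n$, put $f(w)=\max\{400w^4,n_0(w)\}$. Only the case $v<n/(2w)$ remains. There $(\Delta+1)v<n$, so $H$ embeds greedily into every $n$-vertex graph of minimum degree at least $n-v=f(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
Put $t=\lceil2/\gamma\rceil$. Then $t+k\le11/(4\gamma)$, so Lemma~\ref{lem:colperfect} applies. Let $b=\lfloor\min\{b_0,(1-\gamma)n/(k-1)\}\rfloor$, which is at least $n/k$. The switches have total order at most $180t\xi^2n$. So for small $\xi$, Theorem~\ref{thm:main} with $d=\min\{\Delta,w\}$ gives
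\[
\delta(n,H)\le n-\min\Big\{\beta(H),\frac{(1-\gamma)n}{k-1}\Big\}+\frac{495w^2}\gamma+w .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:KO}]
Let $k=\lceil\chi\rceil$ and $s=1-(k-1)/\chi$, so that $\sigma(H)\le sn$. We claim that every tile $F$ is $1$-coprime. Fix a prime $p$.

Suppose that $\chi(F)<k$, so $k\ge3$. Colour a component without using colour $k$, and then recolour one vertex with $k$. In one of these two colourings, two class sizes differ modulo $p$.

Now suppose that $\chi(F)=k$ and that no component has such a colouring. Then $p$ divides the number $h$ in the definition of $\Fcr$. This forces $k=p=2$, and then all components have even order, a contradiction. The condition on orders for $k=2$ is part of the definition of $\Fcr$.

There are at least $n/w\ge w/\xi^2$ tiles, so Theorem~\ref{thm:perfect} applies with $\gamma=s/2$.
\end{proof}

\section{Proof outline}\label{sec:outline}

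Every vertex of the host graph misses at most $b$ vertices. Space is tight only at sets of about $b$ vertices that span few edges. Following the stability arguments of~\cite{KSS01,SZ,KO}, we split off as many such sets $A_1,\dots,A_q$ as possible. Each is almost completely joined to the rest of the graph and receives one colour class of $H$. If $A_i$ has more than $b$ vertices, it contains enough disjoint stars to let the surplus vertices take another colour. This is the only use of the term $d-1$.

The remainder $B$ has no sparse set of size about $b$, and therefore has room to spare. We embed the other colours into $B$ using the Regularity Lemma and the Blow-Up Lemma, along the lines of~\cite{HJL}. The clusters fall into at most $2/\gamma$ classes, within which vertices can be passed around freely. A rounding argument allocates the components with an error of at most $4w$ in each class, and one switch per class removes this error. Finally, Hall's theorem fills $A_1,\dots,A_q$.

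\section{Notation}\label{sec:notation}

We write $[r]=\{1,\dots,r\}$, and $x=y\pm z$ means $|x-y|\le z$. The parameter $w$ is always a positive integer. A statement made for $x\ll y$ holds whenever $x>0$ is small enough in terms of $y$. Every vertex counts as a \emph{non-neighbour} of itself. A \emph{$d$-star} is a copy of $K_{1,d}$ with a specified centre.

\section{Host graph properties}\label{sec:host}

The first lemma tidies up a family of sparse sets.

\begin{lemma}\label{lem:partition}
Let $\nu\ll\theta\ll\eta\ll1/k$, $b\ge n/k$ and $q\le k$. Let $G$ be an $n$-vertex graph with $\delta(G)\ge n-b$. Let $U_1,\dots,U_q$ be disjoint sets with $b-\nu n\le|U_i|\le b$ and $e(U_i)\le\nu n^2$. Then $V(G)$ has a partition $A_1,\dots,A_q,B$, and we can declare all but at most $\theta n$ vertices \emph{typical}, so that for each $i\in[q]$:
\begin{enumerate}[\upshape(A1)]
\item $|A_i|=b\pm2\theta n$ and $|A_i\cap U_i|\ge b-2\theta n$;
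\item every vertex of $A_i$ has at most $2\eta n$ non-neighbours outside $A_i$;
\item every typical vertex outside $A_i$ has at most $2\theta n$ non-neighbours in $A_i$;
\item every vertex of $B$ has at least $\eta n/2$ typical neighbours in $A_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex with $x$ neighbours in $U_i$ has at most $x+\nu n$ non-neighbours outside $U_i$. So at most $3\nu n^2$ non-edges leave $U_i$. Call $v$ typical if, for each $i$, either $v\in U_i$ and $v$ has at most $\theta n$ neighbours in $U_i$, or $v\notin U_i$ and $v$ has at most $\theta n$ non-neighbours in $U_i$. At most $5k\nu n/\theta\le\theta n$ vertices are not typical.

Let $A_i$ be the set of vertices with at most $\eta n$ neighbours in $U_i$, and let $B$ be the rest. The sets $A_i$ are disjoint, since no vertex has more than $b$ non-neighbours. A typical vertex lies in $A_i$ if and only if it lies in $U_i$, so $|A_i\triangle U_i|\le\theta n$. Properties (A1)--(A4) follow.
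\end{proof}

The next lemma is a variant of the star lemmas used in the extremal cases of~\cite{KSS01,SZ}.

\begin{lemma}\label{lem:stars}
Let $x,d\ge1$. Every graph on $N>x(d+1)(d+2)$ vertices with minimum degree at least $x+d-1$ contains $x$ disjoint $d$-stars.
\end{lemma}

\begin{proof}
Let $L$ be a largest set of at most $x$ vertices of degree at least $x(d+1)$. It suffices to find $x'=x-|L|$ disjoint stars avoiding $L$, since the vertices of $L$ can then be given leaves greedily. Suppose that a maximal family of disjoint stars avoiding $L$ has fewer than $x'$ members, and let $Y$ be its vertex set.

Each vertex outside $L\cup Y$ has at most $d-1$ neighbours outside $L\cup Y$, and hence at least $x'$ in $Y$. Each vertex of $Y$ has degree less than $x(d+1)$, because $|L|<x$. Therefore $(N-x(d+1))x'\le x'(d+1)\cdot x(d+1)$, a contradiction.
\end{proof}

We also need a stable fractional form of Koml\'os' theorem. Hladk\'y, Hu and Piguet~\cite{HHP} proved a stability result of this kind, also by duality. We give a short proof of the weighted form that we use.

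\begin{lemma}\label{lem:frac}
Let $\ell\ge2$, $0<\gamma,\mu\le1$, $0\le\eps\le\gamma\mu/(2\ell^2)$ and $0<\gamma y\le x\le y$. Let $R$ be a graph with positive vertex weights of total $(\ell-1)y+x$. Suppose that the non-neighbours of each vertex have weight at most $(1+\eps)y$, and that each independent set has weight at most $(1-\mu)y$. Let an ordered clique $(v_1,\dots,v_\ell)$ put \emph{load} $y$ on each of $v_1,\dots,v_{\ell-1}$ and load $x$ on $v_\ell$. Then there is a random ordered $\ell$-clique for which the expected load of every vertex equals its weight.
\end{lemma}

\begin{proof}
We may assume that $y=1$. If the assertion fails, there is a function $f\colon V(R)\to\mathbb R$ whose inner product with every load vector exceeds its inner product with the weight vector. Order the vertices so that $f$ is non-decreasing. Loads and weights have the same total. By partial summation, we reach a contradiction once we find a random clique whose expected load on each initial segment is at least the weight of that segment.

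Build $Q_0$ by letting $v_j$ be the first common neighbour of $v_1,\dots,v_{j-1}$. For $h\in[\ell-1]$, build $Q_h$ in the same way with one exception: $v_hv_{h+1}$ is an edge in the common neighbourhood of $v_1,\dots,v_{h-1}$ that lies in the shortest possible initial segment. These cliques exist, since the total weight exceeds $(\ell-1)(1+\eps)$. For an initial segment $I$ of weight $\tau$, the hypotheses give the following.
\begin{itemize}
\item If $\tau>(j-1)(1+\eps)$, then $I$ contains the vertex $v_j$ of every $Q_h$ with $h\ne j$.
\item If $\tau>(h-1)(1+\eps)+1-\mu$, then $I$ contains the vertices $v_h$ and $v_{h+1}$ of $Q_h$.
\end{itemize}

Choose each of $Q_1,\dots,Q_{\ell-1}$ with probability $\kappa=\mu/(2\ell)$, and $Q_0$ otherwise. If $\tau>(\ell-1)(1+\eps)$, then $I$ receives the whole load. So let $(h-1)(1+\eps)<\tau\le h(1+\eps)$ with $h\in[\ell-1]$. Then $Q_h$ puts load at least $h-1$ on $I$, and every other clique puts at least $h$. If $\tau\le(h-1)(1+\eps)+1-\mu$, the expected load is at least $h-\kappa\ge\tau$. Otherwise $Q_h$ puts at least $h+x$ on $I$, and the expected load is at least $h+\kappa x\ge h+\ell\eps\ge\tau$.
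\end{proof}

\section{Guest graph properties}\label{sec:guest}

In this section we prove Lemmas~\ref{lem:colnear} and~\ref{lem:colperfect}.

\subsection{Rounding random colourings}

The following lemma is proved by the method of Beck and Fiala~\cite{BF}.

\begin{lemma}\label{lem:round}
Let $X_1,\dots,X_N$ be random vectors in $\mathbb R^M$, each taking finitely many values, all of $1$-norm at most $L$. Then one can choose a value $x_i$ in the support of each $X_i$ so that $\|\sum_ix_i-\sum_i\mathbb EX_i\|_\infty\le2L$.
\end{lemma}

\begin{proof}
Start with $p_{i,x}=\mathbb P(X_i=x)$, and call $(i,x)$ \emph{floating} if $0<p_{i,x}<1$. Suppose that there are $f>0$ floating pairs. Call a coordinate $c$ \emph{heavy} if the sum of $|x(c)|$ over the floating pairs exceeds $2L$. Fewer than $f/2$ coordinates are heavy, and at most $f/2$ indices $i$ occur in floating pairs.

We can therefore move the floating variables along a line that preserves each $\sum_xp_{i,x}$ and each heavy coordinate of $\sum_{i,x}p_{i,x}x$, until one of them reaches $0$ or $1$. Repeat until no pair is floating. A coordinate is unchanged while it is heavy, and it changes by at most $2L$ in total afterwards.
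\end{proof}

For each component $F$ of a $k$-colourable graph $H$, fix a colouring with a class of size $\sigma(F)$, called the \emph{small class}. Given a probability vector $\lambda\in\mathbb R^k$, the \emph{$\lambda$-random colouring} gives the small class of each component colour $j$ with probability $\lambda_j$. It assigns the other colours to the other classes uniformly at random. The expected size of colour class $j$ is
\begin{equation}\label{eq:exp}
\beta(H)-\lambda_jg(H)=\sigma(H)+(1-\lambda_j)g(H).
\end{equation}
If $g(H)>0$, then every real vector $(y_1,\dots,y_k)$ with sum $v(H)$ and entries at most $\beta(H)$ arises in this way, with $\lambda_j=(\beta(H)-y_j)/g(H)$.

\subsection{Near-perfect tilings are flexible}

\begin{proof}[Proof of Lemma~\ref{lem:colnear}]
Write $\sigma=\sigma(H)$, $H_0=H-Z$ and $d=\lfloor\Delta/(k-1)\rfloor$. A lean component $F$ satisfies $k\sigma(F)\le v(F)/2$, because $\sigma(F)>0$ implies $k\le\Delta+1$. Hence $g(H)\ge v(W)/(2k)\ge4k$.

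Put $\lambda^*_j=(\beta(H)-n_j)/g(H)$, so that $\lambda_1^*\le\dots\le\lambda^*_k$. Let $e_j(\lambda)$ be the expected size of class $j$ in the $\lambda$-random colouring of $H_0$. Since $g(H)-g(H_0)\ge24w$, \eqref{eq:exp} gives
\[
n_j-e_j(\lambda^*)\ge24w(1-\lambda^*_j).
\]
If $\lambda_k^*\le3/4$, let $\lambda=\lambda^*$. Otherwise obtain $\lambda$ from $\lambda^*$ by moving mass to the last coordinate until $e_k$ has dropped by $6w$ or $\lambda_k=1$. This raises each other $e_j$ by at most $6w$.

In either case $e_j(\lambda)\le n_j-6w$ for all $j$, except possibly when $j=k$ and $\lambda_k=1$. In that event, class $k$ has size $\sigma\le n_k$ in every outcome. Moreover $\lambda_k\ge1/k$. If $n_j\le n_k+1$, then $\lambda_j^*\ge\lambda_k^*-1/(4k)$, which forces $j=k$ when $\lambda_k^*>3/4$. So $\lambda_j\ge1/(2k)$ for all such $j$.

Each vertex in a small class has at most $d$ neighbours in some other class. So for $i,j$ as in (ii), the expected number of vertices counted in (ii) is at least $\lambda_j\sigma/(k-1)\ge\sigma/(2k^2)$.

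Call a vertex of $W$ \emph{free} if it has colour $k-1$ and no neighbour of colour $k$. In a lean component, at least half of the vertices are neither in the small class nor adjacent to it. Each of them is free with probability at least $\lambda_k/(k-1)\ge1/k^2$. So the expected number of free vertices is at least $11tw$.

For each component of $H_0$, form the vector that lists its class sizes, its number of free vertices, and the counts in (ii) divided by $k$. This vector has $1$-norm at most $3w$. By Lemma~\ref{lem:round}, some outcome satisfies (ii), has at least $11tw-6w\ge9tw$ free vertices, and has class sizes at most $n_1,\dots,n_k$. Use $Z$ to fill the classes to their exact sizes.

Finally, group components of $W$ greedily into $t$ subtilings, each with between $8w$ and $9w$ free vertices. Free vertices are isolated in the graph induced by the last two colours, so these subtilings are $4w$-switches.
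\end{proof}

\subsection{Coprime tilings are flexible}

As in~\cite{HJL}, we use a result of Lev on sumsets.

\begin{lemma}[{Lev~\cite[Corollary 1]{Lev}}]\label{lem:lev}
Let $q,l\ge1$ and $m\ge3$ be integers. Let $S_1,\dots,S_q\subseteq[0,l]$ be sets of at least $m$ integers, none contained in an arithmetic progression of difference greater than $1$. If $q\ge2\lceil(l-1)/(m-2)\rceil$, then $S_1+\dots+S_q$ contains a block of consecutive integers of length $q(m-1)$.
\end{lemma}

The next lemma removes the logarithm from \cite[Proposition 6.1]{HJL}. The chains in its proof are taken from there. The gain comes from the fact that a long chain has exponentially many subset sums.

\begin{lemma}\label{lem:sums}
Let $D_1,\dots,D_N\subseteq[w]$. Suppose that for every prime $p$, at least $60w$ of these sets contain a non-multiple of $p$. Then one can select at most $60w$ of the sets, and one element from each, so that the subset sums of the selected elements include $8w+1$ consecutive integers.
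\end{lemma}

\begin{proof}
A \emph{chain} is built as follows. Take $x_1$ from an unused non-empty set. While $\gcd(x_1,\dots,x_j)$ has a prime factor $p$, take a non-multiple $x_{j+1}$ of $p$ from an unused set. The greatest common divisor at least halves in each step. So a chain has length at most $L=1+\lfloor\log_2w\rfloor$.

The subset sums of a chain of length $j$ lie in $[0,jw]$. They include $0,x_1,\dots,x_j$, so they lie in no progression of difference greater than $1$. They are also pairwise distinct, because no $x_i$ is an integer combination of its predecessors.

Put $q_1=8w$ and $q_j=\lceil8jw/2^j\rceil+2$ for $j\ge2$. Build chains until, for some $j$, there are $q_j$ chains of length $j$. As $\sum_{j\ge2}j^2/2^j=11/2$ and $L(L+1)\le3\cdot2^{L-1}\le3w$, the number of sets used is at most
\[
\sum_{j\le L}jq_j\le8w+44w+\tfrac32L(L+1)<60w .
\]
Hence the process never gets stuck. If $j=1$, we have selected $8w$ ones and are done. Otherwise Lemma~\ref{lem:lev} applies with $q=q_j$, $l=jw$ and $m=2^j$, and it gives a block of length $q_j(2^j-1)\ge12w$.
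\end{proof}

\begin{lemma}\label{lem:switch}
Every $180w$-coprime graph in $\cB(k,w,\Delta)$ has a subtiling with at most $180w$ components that is a $4w$-switch in some colouring.
\end{lemma}

\begin{proof}
Associate with each component the set of positive differences between two class sizes, over all its colourings. Apply Lemma~\ref{lem:sums} twice, to disjoint families of components. Colour each selected component so that its selected difference occurs between colours $k-1$ and $k$. These two colours induce bipartite graphs $P_1$ and $P_2$ in the two families. By exchanging the two colours in some components, we can give the second side of $P_h$ any size in $p_h\pm4w$, for a fixed integer $p_h$.

Next associate with each remaining component the set of positive sums of two class sizes. If $k\ge3$ and two class sizes differ modulo $p$, then adding a third class size to one of them gives a non-multiple of $p$. If $k=2$, the only sum is the order of the component. So Lemma~\ref{lem:sums} applies a third time. It yields coloured components whose last two colours induce a bipartite graph $T$ with the following property. For some integer $\tau$ and each $|i|\le4w$, we can split $T$ into subtilings $T'$ and $T''$ with $v(T')=\tau+i$.

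Orienting components greedily, we find a bipartition of $T'$ whose sides differ in size by at most $w$. Its second side has size $\lfloor\tau/2\rfloor\pm3w$. So $T'\cup P_1$ has a bipartition whose second side has size exactly $z_2=\lfloor\tau/2\rfloor+p_1$. The first side then has size $z_1+i$, where $z_1$ does not depend on $i$. In the same way, $T''\cup P_2$ has a bipartition with sides of sizes $z_3-i$ and $z_4$. Thus $T\cup P_1\cup P_2$ is a $4w$-switch.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:colperfect}]
Applying Lemma~\ref{lem:switch} repeatedly, we find $2k(t+k)$ disjoint switches, each of order at most $180w^2$. Divide them into $2k$ batches of $t+k$. Let $W$ be the union of the batch for which $g(W)$ is least, and put $b_0=\beta(H)-g(W)$.

Give the first and fourth sides of a switch colour $k-1$, and the other two sides colour $k$. Varying $i$ then moves up to $4w$ vertices between these colours, in either direction. In particular, each switch has a colouring with two class sizes at least $8w$ apart. In any colouring of a graph $F$, class sizes differ by at most $v(F)-k\sigma(F)=(k-1)g(F)$. Hence $1\le g(W)\le v(W)\le180(t+k)w^2$. Since $\beta(H)=n/k+g(H)/k\ge n/k+2g(W)$, the number $b_0$ is as large as claimed.

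Keep $t$ switches of $W$ with their colourings. In $k-1$ others, permute the colours so that the $j$th of them moves vertices between colours $j$ and $k$, and colour it according to $i=0$. Colour the last switch arbitrarily. If $W$ now has $c_j$ vertices of colour $j$, then
\[
n_j-c_j\le b_0-\sigma(W)=\beta(H-W).
\]
By \eqref{eq:exp} and Lemma~\ref{lem:round}, the graph $H-W$ has a colouring with class sizes $n_j-c_j\pm2w$. The $k-1$ switches correct the classes $1,\dots,k-1$, and then class $k$ is correct too.
\end{proof}

\section{Tools for embedding spanning subgraphs}\label{sec:tools}

A pair $(U,V)$ of disjoint vertex sets is \emph{$(\eps,\rho)$-regular} if its density is at least $\rho$ and differs by at most $\eps$ from the density of any $(U',V')$ with $U'\subseteq U$, $V'\subseteq V$, $|U'|\ge\eps|U|$ and $|V'|\ge\eps|V|$. It is \emph{$(\eps,\rho)$-super-regular} if, in addition, every vertex is adjacent to at least a $(\rho-\eps)$-fraction of the other side. We use the degree form of Szemer\'edi's lemma \cite[Theorem 1.10]{KS}.

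\begin{lemma}[Regularity Lemma]\label{lem:reg}
Let $1/n\ll1/r_1\ll1/r_0,\eps$ and $0<\rho\le1$. Every $n$-vertex graph $G$ has a spanning subgraph $G'$ and disjoint \emph{clusters} $V_1,\dots,V_r$ of equal size, with $r_0\le r\le r_1$, such that the following hold. The clusters cover all but at most $\eps n$ vertices. Every vertex has degree in $G'$ at most $(\rho+\eps)n$ below its degree in $G$. In $G'$, every cluster is independent, and every pair of clusters is empty or $(\eps,\rho)$-regular.
\end{lemma}

The \emph{reduced graph} on $[r]$ has the non-empty pairs as its edges. The Blow-Up Lemma is due to Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS97}. We need the following special case of the version of Allen, B\"ottcher, H\`an, Kohayakawa and Person \cite[Lemma 7.1]{ABH}; see also \cite[Lemma 7.4]{HJL}.

\begin{lemma}[Blow-Up Lemma]\label{lem:blow}
Let $1/m\ll1/r\ll\eps\ll\rho,\alpha,1/\Delta,1/\Delta'$. Let $R'\subseteq R$ be graphs on $[r]$ with $\Delta(R')\le\Delta'$. Let $V_1,\dots,V_r$ be disjoint vertex sets in a graph $G$, with sizes between $m$ and $2m$. Suppose that $(V_i,V_j)$ is $(\eps,\rho)$-regular for $ij\in E(R)$ and $(\eps,\rho)$-super-regular for $ij\in E(R')$. Let $\Delta(J)\le\Delta$, and let $\psi\colon J\to R$ be a homomorphism with $|\psi^{-1}(i)|=|V_i|$ for all $i$. Suppose that each $\psi^{-1}(i)$ contains at least $\alpha|V_i|$ vertices whose components are mapped homomorphically into $R'$. Then $J$ has an embedding into $G$ that maps each $\psi^{-1}(i)$ onto $V_i$.
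\end{lemma}

Small graphs can be embedded by the usual greedy argument (see~\cite{KS}).

\begin{lemma}\label{lem:greedy}
Let $\eps\ll\rho,1/\Delta$. Let $V_1,\dots,V_r$ be disjoint sets of size $m$ that form $(\eps,\rho)$-regular pairs along the edges of $R$. Let $\Delta(J)\le\Delta$, and let $\psi\colon J\to R$ be a homomorphism with fibres of size at most $\eps^{1/3}m$. Given lists $L_x\subseteq V_{\psi(x)}$ of size at least $\rho m/2$, there is an embedding of $J$ that maps each $x$ into $L_x$.
\end{lemma}

\begin{proof}
Embed the vertices one by one. For each $x$, choose an unused image in its current list that is adjacent to at least a $\rho/2$-fraction of the current list of each unembedded neighbour. Then restrict those lists to the neighbourhood of this image. Lists always have size at least $(\rho/2)^{\Delta+1}m$, and at most $\Delta\eps m+\eps^{1/3}m$ choices are excluded.
\end{proof}

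\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $G$ be an $n$-vertex graph with $\delta(G)\ge n-b+d-1$. So every vertex has at most $b-d+1\le b$ non-neighbours. Put $t=\lceil2/\gamma\rceil$ and $c=\gamma/(4k^2)$.

\step{Step 1: Splitting off the sparse sets.}
Choose $1/n\ll\xi\ll\mu_0\ll\mu_1\ll\dots\ll\mu_{k+1}\ll\gamma,1/k,1/\Delta$. Let $q\in\{0,\dots,k+1\}$ be largest such that $G$ has disjoint sets $U_1,\dots,U_q$, each with at least $b-\mu_qn$ vertices and at most $\mu_qn^2$ edges. Then $q\le k$, as $b\ge n/k$, and we may assume that $|U_i|\le b$. Write $\mu=\mu_{q+1}$ and insert constants
\[
\mu_q\ll\theta\ll\eta\ll1/r_1\ll1/r_0\ll\eps\ll\rho\ll\alpha\ll\mu .
\]
Let $A_1,\dots,A_q,B$ be given by Lemma~\ref{lem:partition}, labelled so that $|A_1|\ge\dots\ge|A_q|$. By the maximality of $q$, applied with the sets $A_i\cap U_i$,
\begin{equation}\label{eq:nonext}
\text{every $U\subseteq B$ with $|U|\ge b-\mu n$ spans more than $\mu n^2$ edges.}
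\end{equation}

If $|A_i|>b$, then $G[A_i]$ has minimum degree at least $(|A_i|-b)+d-1$. So by (A1) and Lemma~\ref{lem:stars}, we can fix $|A_i|-b$ disjoint $d$-stars in $G[A_i]$. Let $A_i^-$ be $A_i$ without the centres of these stars. It has size $a_i=\min\{|A_i|,b\}$.

The set $S$ of \emph{special} vertices consists of all centres, together with all of $B$ if $q=k$, and with the non-typical vertices of $B$ if $q<k$. By (A1), $|S|\le4k\theta n$.

\step{Step 2: Colouring $H$.}
Put $b^*=\min\{b,a_1,\dots,a_q\}\ge b-2\theta n$. We choose integers $n_1,\dots,n_k$ with sum $n$ as follows.
\begin{enumerate}[(a)]
\item If $q=k$, minimise $\sum n_i^2$ subject to $a_i\le n_i\le b$, and relabel the $A_i$ so that $n_1\ge\dots\ge n_k$.
\item If $q<k$ and $n\le kb^*$, let $n_i=a_i$ for $i\le q$ and $n_i=b^*$ for $q<i<k$.
\item If $q<k$ and $n>kb^*$, let $n_i=b$ for $i<k$.
\end{enumerate}
In all cases $b\ge n_1\ge\dots\ge n_k\ge\gamma n$. In cases (b) and (c), we also have
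\begin{equation}\label{eq:nk}
n_k\le n-(k-1)b+2k\theta n .
\end{equation}
Fix a colouring of $H$ with these class sizes that satisfies (F1) and (F2). We call the colours $1,\dots,q$ and their vertices \emph{outer}, and the others \emph{inner}.

\step{Step 3: The outer vertices.}
A vertex $x$ of $H$ is \emph{suitable} for a centre in $A_i$ if $x$ does not have colour $i$ and has at most $d$ neighbours of colour $i$. Every vertex of $H$ is suitable for every vertex of $B$. A \emph{partial embedding} is an embedding of an induced subgraph of $H$ into $G$.

\begin{claim}\label{cl:roots}
Suppose that each $v\in S$ is given a suitable \emph{root} $x_v$, and that the roots have pairwise distance at least $4$. Then the map $x_v\mapsto v$ extends to a partial embedding of the roots and their outer neighbours, in which the neighbours of colour $i$ are mapped into $A_i^-$.
\end{claim}

\begin{proof}
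The closed neighbourhoods of different roots are disjoint and have no edges between them. So we may treat the roots in turn. If $v$ is a centre in $A_i$, first map the neighbours of $x_v$ of colour $i$ to leaves of its star.

Map each remaining outer neighbour, of colour $j$ say, to an unused typical vertex of $A_j$ that lies in no star and is adjacent to the images of its embedded neighbours. At most $10k\Delta\theta n$ vertices of $A_j$ are used, non-typical or in stars. If $v$ is a centre, then by (A2) the adjacency requirements exclude at most $2\Delta\eta n$ vertices of $A_j$. If $v\in B$, then by (A3) and (A4) at least $\eta n/2-2\Delta\theta n$ vertices of $A_j$ meet them. So a choice is always available.
\end{proof}

\begin{claim}\label{cl:hall}
Suppose that the map in Claim~\ref{cl:roots} has been extended, without using further vertices of $\bigcup A_i^-$, to a partial embedding that covers $V(G)\setminus\bigcup A_i^-$. Suppose that all inner vertices are embedded, and that for each $i\le q$ exactly $n_i-a_i$ vertices of colour $i$ are mapped outside $A_i^-$. Then $H\subseteq G$.
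\end{claim}

\begin{proof}
For $i=1,\dots,q$ in turn, we match the unembedded vertices of colour $i$ to the uncovered vertices of $A_i^-$. These two sets have the same size, which is at least $n/(2k)$. Call $y$ and $u$ from these sets \emph{compatible} if $u$ is adjacent to the images of all embedded neighbours of $y$.

None of these images is special. So each is a typical vertex of $B$ or lies in some $A_j$ with $j\ne i$. By (A2) and (A3), each $y$ is incompatible with at most $2\Delta\eta n$ vertices. By (A2), the same holds for each $u$. Hall's theorem gives a perfect matching of compatible pairs.
\end{proof}

This settles case (a). There $|S|=\sum_j(n_j-a_j)$, so we can assign colour $j$ to exactly $n_j-a_j$ special vertices. If $n_j>a_j$, then $A_j$ contains no centre, and $n_j\le n_k+1$ by the minimality of $\sum n_i^2$. By (F2), each special vertex thus has at least $cn$ suitable vertices of its assigned colour. At most $(\Delta+1)^3$ vertices lie within distance $3$ of a given vertex. So we can choose the roots greedily and apply the two claims.

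From now on we are in case (b) or (c). Let $\ell=k-q\ge1$ be the number of inner colours.

\step{Step 4: Obtaining a regular partition.}
Apply Lemma~\ref{lem:reg} to $G[B\setminus S]$, which has at least $\gamma n/2$ vertices. We obtain clusters $V_1,\dots,V_r$ of size $m$ and a reduced graph $R$, where
\begin{equation}\label{eq:rm}
rm\ge n-qb-2\eps n\ge(\ell-1)b+\gamma n-2\eps n .
\end{equation}
We identify clusters with the vertices of $R$. A vertex of $G$ is \emph{adjacent} to a cluster if it has at least $\rho m$ neighbours in it. The following properties hold.
\begin{enumerate}[(R1)]
\item The clusters not adjacent to a given cluster, or to a given vertex of $G$, cover at most $b+2\rho n$ vertices.
\item Every independent set of $R$ covers fewer than $b-\mu n$ vertices.
\item Given at most $\ell-1$ clusters or vertices of $G$, at least $\gamma r/2$ clusters are adjacent to all of them.
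\end{enumerate}
Indeed, (R1) follows from the minimum degree, (R2) from \eqref{eq:nonext}, and (R3) from (R1) and \eqref{eq:rm}.

In case (c), we have $rm\ge\ell b-3\eps n$. So the common neighbours of an $(\ell-1)$-clique of $R$ cover at least $b-\mu n$ vertices. By (R2), the graph $R$ then contains an $(\ell+1)$-clique.

Using (R3), extend each cluster $i$ to an $\ell$-clique $Q_i$, always adding an eligible cluster that has been added least often so far. Then each cluster lies in at most $2k/\gamma+2$ of these cliques. So their union $R'$ has maximum degree at most $k(2k/\gamma+2)$. We \emph{trim} each cluster by removing the at most $\Delta(R')\eps m$ vertices that have fewer than $(\rho-\eps)m$ neighbours in one of its regular pairs along $R'$.

Let $V_0$ be the set of vertices of $G$ that lie neither in $\bigcup A_i^-$ nor in a trimmed cluster. Then $S\subseteq V_0$ and $|V_0|\le\sqrt\eps n$.

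\step{Step 5: Covering the exceptional vertices.}
Set aside the $t$ switches from (F1). We shall choose further subtilings, and call a subtiling \emph{fresh} if it avoids the switches and all earlier choices. Together these will have fewer than $cn/2$ vertices. Hence, whenever $Y\subseteq V(H)$ satisfies $|Y|\ge cn$ and $y\le cn/2$,
\begin{equation}\label{eq:fresh}
\text{some fresh subtiling of order at most $2y/c+w$ contains at least $y$ vertices of $Y$.}
\end{equation}
To see this, take the available components in decreasing order of the proportion of their vertices that lie in $Y$.

For each $v\in V_0$, use (R3) to choose a clique $K_v=(K_v(q+1),\dots,K_v(k))$ of $R$ whose first $\ell-1$ clusters are adjacent to $v$. Always taking a least used eligible cluster, we ensure that each cluster lies in $K_v$ for at most $2k|V_0|/(\gamma r)+1$ vertices $v$. Group the vertices $v\in V_0$ according to $K_v$ and to which of $A_1,\dots,A_q,B$ contains $v$. There are at most $kr^k$ groups.

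For a group of size $y$, use (F2) and \eqref{eq:fresh} to take a fresh subtiling with at least $(\Delta+1)^3y$ vertices of colour $k$ that are suitable for the group. Among these vertices, choose roots $x_v$ for the members of the group, at pairwise distance at least $4$. Allocate the other vertices of each inner colour $j$ in this subtiling to the cluster $K_v(j)$. Let $H_1$ be the union of these subtilings. Since $n\le2rm/\gamma$ and $w\le\xi n$, each cluster is allocated at most $\eps^{1/3}m$ vertices.

Map $x_v$ to $v$ for all $v\in V_0$, and apply Claim~\ref{cl:roots} to the roots of the special vertices. Give each allocated vertex the list of those vertices in its trimmed cluster that are adjacent to the images of its embedded neighbours. These neighbours are at most one root, whose image is adjacent to the cluster, and at most $\Delta$ outer vertices. By (A2), each list has size at least
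\[
\rho m-\Delta(R')\eps m-2\Delta\eta n\ge\rho m/2 .
\]
So Lemma~\ref{lem:greedy} extends the partial embedding to all inner vertices of $H_1$.

Let $V_i'$ be the uncovered part of the trimmed cluster $i$. Then $|V_i'|\ge(1-2\eps^{1/3})m$. These sets form $(2\eps,\rho/2)$-regular pairs along $R$, which are $(2\eps,\rho/2)$-super-regular along $R'$.

\step{Step 6: Allocating the remaining inner vertices.}
Let $J$ be the subgraph of $H$ induced by the inner vertices outside $H_1$, together with $n_i-a_i$ vertices of each outer colour $i$, to be chosen in (1) below. Since $G$ has $n-\sum a_i$ vertices outside $\bigcup A_i^-$, we have $v(J)=\sum_i|V_i'|$. We shall find a homomorphism $\psi\colon J\to R$ with $|\psi^{-1}(i)|=|V_i'|$ for all $i$.

Call two clusters \emph{twins} if their common neighbourhood in $R$ contains an $(\ell-1)$-clique. The components of the graph of twins are called \emph{classes}; they correspond to the reachability components in~\cite{HJL}. Each cluster $i$ lies in the clique $Q_i$, and all common neighbours of $Q_i-i$ belong to the class of $i$. So by (R3), there are at most $2/\gamma\le t$ classes. If $\ell=1$, there is only one.

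We first define $\psi$ on four kinds of subtilings, the first three of which are chosen by \eqref{eq:fresh}. To map a subtiling \emph{along} an $\ell$-clique means to send its inner colours to distinct clusters of that clique.

\begin{enumerate}[(1)]
\item \emph{Transfers.} Suppose that $n_i>a_i$ for an outer colour $i$, which happens only in case (c). Take a fresh subtiling with at least $n_i-a_i\le2\theta n$ vertices of colour $i$, and put exactly $n_i-a_i$ of them into $J$. Map the subtiling along $\ell$ clusters of an $(\ell+1)$-clique, and map these extra vertices to the remaining cluster.

\item \emph{Buffers.} For each cluster $i$, take a fresh subtiling with at least $\alpha m$ vertices of colour $k$. Map it along $Q_i$, with colour $k$ going to $i$.

\item \emph{Shifters.} For each ordered pair $(u,u')$ of twins, take a fresh subtiling with at least $\eta n$ vertices of colour $k$. Map colour $k$ to $u$, and the other inner colours to an $(\ell-1)$-clique in the common neighbourhood of $u$ and $u'$. Any of the vertices of colour $k$ may later be moved to $u'$.

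\item \emph{Switches.} Fix a class $P_1$, and assign one switch to each other class $P$. Such a class exists only if $\ell\ge2$. Pick $u\in P$ and $u'\in P_1$. By (R3), there is an $(\ell-2)$-clique $K$ in the common neighbourhood of $u$ and $u'$. Again by (R3), there are clusters $v,v'$ such that $K\cup\{u,v\}$ and $K\cup\{u',v'\}$ are $\ell$-cliques. Map the colours $q+1,\dots,k-2$ of the switch to $K$. Map its four sides, for $i=0$, to $u,v,u',v'$ in this order. By changing $i$, we may later move up to $4w$ units of load between $u$ and $u'$, in either direction, without changing any other load.
\end{enumerate}

Let $J_0$ be the part of $J$ that is not yet mapped, including any unassigned switches. Let $m_i$ be $|V_i'|$ minus the number of vertices mapped to $i$ so far. Then $(1-\sqrt\alpha)m\le m_i\le m$, and by \eqref{eq:rm},
\[
N:=v(J_0)=\sum_im_i\ge n-qb-2\sqrt\alpha n .
\]

\begin{claim}\label{cl:alloc}
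There is a homomorphism $J_0\to R$ that sends $m_i\pm4w$ vertices to each cluster $i$, and $\sum_{i\in P}m_i\pm4w$ vertices to each class $P$.
\end{claim}

\begin{proof}
If $\ell=1$, then $J_0$ has no edges and the claim is trivial. So let $\ell\ge2$, and put
\[
y=\max\{N/\ell,\ b-\alpha^{1/3}n\},\qquad x=N-(\ell-1)y\le N/\ell\le y .
\]
If $y=N/\ell$, then $x=y$. Otherwise \eqref{eq:nk} gives
\[
x\ge n-(k-1)b-2\sqrt\alpha n+\alpha^{1/3}n\ge n_k\ge\gamma n .
\]
In both cases $x\ge\gamma y$, and the smallest of the $\ell$ colour classes of $J_0$ has size at most $x$.

Give cluster $i$ the weight $m_i$. By (R1) and (R2), the non-neighbours of a cluster have weight at most $(1+\alpha^{1/4})y$, and independent sets have weight at most $(1-\mu/2)y$. So Lemma~\ref{lem:frac} provides a random ordered clique $(v_1,\dots,v_\ell)$ with expected loads $m_i$.

There is also a random ordering of the colour classes of $J_0$ whose expected sizes are $(y,\dots,y,x)$. Indeed, take a suitable mixture of the uniform ordering and the uniform ordering conditioned on the smallest class coming last. Choose this ordering independently of the clique, and map the $j$th colour class to $v_j$. This random homomorphism sends $m_i$ vertices to cluster $i$ in expectation.

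For each component of $J_0$, list the numbers of its vertices sent to each cluster and to each class. This vector has $1$-norm at most $2w$, so Lemma~\ref{lem:round} proves the claim.
\end{proof}

Extend $\psi$ by Claim~\ref{cl:alloc}. Use the switches to make the load of every class $P\ne P_1$ equal to $\sum_{i\in P}|V_i'|$. The load of $P_1$ is then correct as well.

The errors of the clusters now sum to zero in each class, and their absolute values sum to at most $4w(r+2t)\le\eta n$. Route each unit of surplus along a path of twins to a cluster with a deficit. Each ordered pair of twins is used at most $\eta n$ times, so the shifters can carry out all these moves. We obtain $|\psi^{-1}(i)|=|V_i'|$ for all $i$.

\step{Step 7: Completing the embedding.}
The buffers have not been changed, so Lemma~\ref{lem:blow} embeds $J$ onto $\bigcup V_i'$. There are no edges between $J$ and $H_1$. Together with Step 5, we thus have a partial embedding that satisfies the assumptions of Claim~\ref{cl:hall}. Hence $H\subseteq G$. \qed

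\section{Conclusion}\label{sec:conc}

We have found the optimal error terms for near-perfect mixed tilings and for perfect coprime tilings, provided that $\sigma(H)$ is linear. We leave three problems open.

First, we do not determine $\delta(n,H)$ for perfect tilings that are not sufficiently coprime. Host graphs such as those in Appendix~\ref{sec:left} give obstacles at $\chi=k-1+1/(2t-1)$ for every $t$. So a complete answer must take account of more than $\crit(H)$ and $\chi(H)$.

Second, when $\sigma(H)=o(n)$, our bounds are only asymptotic. Appendix~\ref{sec:small} shows that Tur\'an numbers of bipartite graphs enter in this range. It would be interesting to know how small $\sigma(H)$ can be in Theorem~\ref{thm:near}.

Third, the framework of~\cite{HJL} also covers degree sequences and uniformly dense graphs, whereas Theorem~\ref{thm:main} is limited to minimum degree conditions.

\appendix

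\section{Constructions}\label{sec:constr}

Let $K_k(d)$ be the complete $k$-partite graph with parts of size $d$. For $p\le m$, define $F(p,m)$ as follows. Take the $(k-1)$th power of a path on $kp$ vertices, coloured cyclically. Blow up its vertices of colours $1,\dots,k-1$ as evenly as possible, so that each of these classes has size $m$. The graph $F(p,m)$ has a unique colouring up to permuting colours, with class sizes $m,\dots,m,p$. Any two classes induce a connected subgraph, and the maximum degree is at most $2(k-1)\lceil m/p\rceil$. Similar blow-ups are used in the constructions of~\cite{HJL}.

\subsection{The additive constant}

The lower bound of Theorem~\ref{thm:near} is attained by $K_k$-tilings, as the theorem itself shows with $\Delta=k-1$.

For the upper bound, let $H$ be a $K_k(d)$-tiling, so that $\Delta(H)=(k-1)d$. Suppose that $\sigma=\sigma(H)\le n/(2k)$ and that $(n-\sigma+1)/(k-1)$ is an even integer, which then equals $b+1$. Take the complete $k$-partite graph with one part of size $\sigma-1$ and $k-1$ parts of size $b+1$. Insert a $(d-1)$-regular graph of girth at least $5$ into each large part. The resulting graph $G$ has minimum degree $n-b+d-2$.

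Any $d+1$ vertices of $K_k(d)$ span a triangle, a $4$-cycle or a $d$-star. So each copy of $K_k(d)$ in $G$ has at most $d$ vertices in each large part, and hence at least $d$ in the small part. Thus $H\not\subseteq G$, and $\delta(n,H)\ge n-b+d-1$.

\subsection{The number of uncovered vertices}\label{sec:left}

Let $t\ge1$ and $\Delta=4kt$, let $p$ be even, and let $F=F(p,2tp)$. Then $\Delta(F)\le\Delta$, $w=v(F)\le2ktp$ and $\crit(F)=k-1+1/(2t)$.

For large $m$, let $B$ be the disjoint union of $t$ complete bipartite graphs with sides of sizes $m$ and $m+(2t-1)p/2$. Let $G$ be the join of $B$ with $k-2$ independent sets of size $(2t-1)m$, and let $n=v(G)$. Then
\[
\delta(G)\ge(1-1/\chi')n-O_t(p),\qquad\text{where }\chi'=k-1+\frac1{2t-1}>\crit(F).
\]
Every copy of $F$ in $G$ inherits its unique colouring from the natural colouring of $G$. So two of its classes lie in $B$, and they lie in the same component of $B$. In each component of $B$, the numbers of vertices that an $F$-tiling covers on the two sides therefore differ by a multiple of $(2t-1)p$. Hence every $F$-tiling of $G$ misses at least
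\[
t(2t-1)p/2\ge t^2p/2\ge\Delta w/(16k^2)
\]
vertices. There is always an $F$-tiling $H$ with $Cw\le n-v(H)<(C+1)w$. If $C\le\Delta/(16k^2)-1$, then $\delta(n,H)$ exceeds $(1-1/\crit(H))n$ by a term linear in $n$.

\subsection{The quadratic error}\label{sec:frob}

Let $p\ge2$, and let $F$ be the disjoint union of $F(p+1,2p+1)$ and $F(p+1,2p+2)$. Then $\Delta(F)\le4k$ and $w=v(F)\le4k(p+1)$, and $\sigma(F)\ge w/(2k)$. The graph $F$ has a colouring with classes of sizes $3p+2$ and $3p+3$. When $k=2$, these are also the orders of its components. So $F\in\Fcr$.

Let $H$ consist of $N\ge p$ copies of $F$, and let $n=Nw$. In every colouring of $H$, each class has size $\sigma(H)+xp+y(p+1)$ for some integers $x,y\ge0$. The number $p^2-p-1$ is not of the form $xp+y(p+1)$. So $H$ does not lie in the complete $k$-partite graph on $n$ vertices with one part of size $\sigma(H)+p^2-p-1$ and the other parts as equal as possible. That part is a smallest one, since $n/k-\sigma(H)\ge Np\ge p^2$. Therefore
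\[
\delta(n,H)\ge\Big(1-\frac1{\crit(H)}\Big)n+\frac{p^2-p-1}{k-1},
\]
and the last term is $\Omega_k(w^2)$.

\subsection{Small colour classes}\label{sec:small}

Let $H=K_k(2)$, so that $\sigma(H)=2$. Take a complete $(k-1)$-partite graph, and insert into one part a graph of girth at least $5$ and minimum degree $\Omega_k(\sqrt n)$. The result does not contain $H$. Indeed, a copy of $H$ would have at least four vertices in that part, and these span a triangle or a $4$-cycle. Adjusting the sizes of the parts gives
\[
\delta(n,H)\ge\Big(1-\frac1{k-1}\Big)n+\Omega_k(\sqrt n).
\]
So the lower bound on $\sigma(H)$ in Theorem~\ref{thm:near} cannot be omitted.

\end{document}
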